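\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ee}{\mathbf e}
\newcommand{\pf}{\noindent{\bf Proof }}
\newcommand{\eop}{\hfill$\square$\medskip}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newtheorem{lemma}[theo]{Lemma}

\begin{document}
\title{Exponentially Algebraic Functions\\ and Analytic Continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and results}

We begin with the terminology. A holomorphic germ $\varphi$ at $a\in\C$ is
{\it exponentially algebraic} if there are germs
$\varphi_1=\varphi,\varphi_2,\dots,\varphi_n$ at $a$ and
$$H_1,\dots,H_n\in\Q[s,w_1,\dots,w_n,e^{w_1},\dots,e^{w_n}]$$
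such that $H_k(s,\varphi_1(s),\dots,\varphi_n(s))\equiv0$ for all $k$, and
$\det(\partial H_k/\partial w_l)\ne0$ at $(a,\varphi_1(a),\dots,\varphi_n(a))$.
The logarithm and Lambert's function are examples. A germ at $a$
{\it continues along} a segment $[a,b]$ if it extends holomorphically to a
convex neighborhood of $[a,b]$.

For inverse functions, continuation along straight lines is governed by the
star theorem of Gross '18 \cite{G}.

\begin{theo}[Gross]\label{gross}
A germ at $a$ of the inverse of a meromorphic function on $\C$ continues
indefinitely along almost every ray issuing from $a$.
\end{theo}

The corresponding problem for exponentially algebraic germs comes from model
theory. Zilber '97 \cite{Z} conjectured that $(\C,+,\cdot,\exp)$ is
quasiminimal, that is, every definable subset of $\C$ is countable or has
countable complement. Wilkie '24 \cite{W} showed that this would follow from
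an analytic continuation property: implicitly defined germs should continue
along generic paths. This is known as Wilkie's analytic continuation
conjecture (see the survey of Kirby '24 \cite{K}). A path in $\C$ is generic
if it avoids the countable field of exponentially algebraic numbers. So in
one variable, and even if only straight paths are allowed, the conjecture
requires:
\begin{itemize}
\item[(*)] There is a countable set $E\subset\C$ such that every
exponentially algebraic germ at a point $a$ continues along every segment
$[a,b]$ which misses $E$.
\end{itemize}

Our main result shows that (*) is false, and so disproves the conjecture.

\begin{theo}\label{main}
There are a disc $D\subset\{\re s>0\}$, a holomorphic function $\varphi$ on
$D$ all of whose germs are exponentially algebraic, and a set $\mathcal L$ of
real lines of positive measure, with the following property. Every line of
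$\mathcal L$ meets $D$ and crosses the imaginary axis. The function $\varphi$
continues along it from $D$ up to, but not including, the imaginary axis, and
$$|\varphi(s)|\asymp(\re s)^{-2}$$
as $s$ approaches this axis along the line.
\end{theo}

\noindent
The function $\varphi$ is given by an explicit system of four equations.
Section 3 contains the proof and the application to (*).

Our second result shows that even the conclusion of Theorem~\ref{gross},
which is much weaker than (*), can fail in nearly all directions.

\begin{theo}\label{star}
For every $\delta>0$ there is an exponentially algebraic germ at $0$ for
which the set of $\theta\in[0,2\pi)$ such that it continues along
$[0,e^{i\theta}]$ has measure less than $\delta$.
\end{theo}

\noindent
This is proved in section 4.

\begin{rem}\rm
These theorems do not decide Zilber's conjecture. Nor do they exclude a
weaker continuation principle in which the path may be chosen to suit the
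germ. They show that no genericity condition satisfied by almost all segments
can guarantee continuation.
\end{rem}

Let us place these results among earlier work. Bays--Kirby '18 \cite{BK}
reduced Zilber's conjecture to exponential-algebraic closedness, and their
approach is not affected by our example. Special cases and analogues of
quasiminimality were proved by Boxall '20 \cite{B} and Gallinaro--Kirby '24
\cite{GK}. For other entire functions quasiminimality can fail. Dembner '26
\cite{D} constructs an example in one variable by approximation theory, and
Frank '26 \cite{F} gives an explicit one in two variables from a
Fatou--Bieberbach map. Neither function is known to be exponentially
algebraic. As far as we know, no counterexample to (*) was known for the
exponential function itself.

We now describe the method. Put $\ee(z)=e^{2\pi iz}$ and consider the equation
$$\ee(w)=1+\ee(f)$$
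along a path. While $\im f$ is large and positive, $w$ is exponentially close
to an integer. While $\im f$ is large and negative, $w$ follows $f$ up to an
additive integer. Thus an excursion of $f$ into the lower half plane changes
$w$ from one integer to another, and afterwards $w$ keeps its new value. This
is the approximation of a curve by its tentacles, familiar from tropical
geometry.

We use two pairs of such unknowns. A pair resting at $(P,Q)\in\Z^2$ marks a
small disc near the point $iP/Q+Q^{-1/2}$ of the $s$-plane. When $s$ crosses
this disc, the other pair moves to a new lattice point, with $Q$ about four
times larger. A cubic correction term makes the new ratio $P/Q$ a better
approximation to the height of the line. Hence the line also crosses the new
disc, and the two pairs exchange roles. Infinitely many exchanges take place
before the line reaches the imaginary axis. The device of two memories which
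update each other in turn is borrowed from the simulation of iterations by
real differential equations, as in Branicky '95 \cite{Br}. In the holomorphic
setting the main point is to keep one pair at rest while the other moves
through complex values.

\section{Some Preliminaries}

We use the maximum norm on $\C^n$ and write $B(a,r)$ for the open polydisc of
center $a$ and radius $r$. We put
$$\ee(z)=e^{2\pi iz},\qquad L(w)=\frac1{2\pi i}\operatorname{Log}(1+w),$$
with the principal logarithm. These functions, and the addition of $1$, are
applied to vectors componentwise. All constants implied by $O(\cdot)$ are
absolute.

\subsection{Exponentially algebraic germs}

Call a germ in several variables {\it elementary} if it is built from the
coordinates, rational numbers and the constants $i$ and $2\pi i$ by sums,
products, exponentials, and inverses and square roots of nonvanishing germs.

\begin{lemma}\label{elem}
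a) Let $z(s)=(z_1(s),\dots,z_k(s))$ be a holomorphic germ solving
$E_1(s,z)=\dots=E_k(s,z)=0$, where the $E_l$ are elementary and
$\det(\partial E/\partial z)\ne0$ at the base point. Then each $z_l$ is
exponentially algebraic.\\
b) Exponentially algebraic germs are closed under sums and under substitutions
$s\mapsto\lambda s+\mu$ with $\lambda,\mu\in\Q(i)$, $\lambda\ne0$.
\end{lemma}

\pf
For a), introduce an unknown $w$ for each step in the construction of the
$E_l$. For the constants $i$ and $2\pi i$ use the equations $w^2+1=0$ and
$e^w-1=0$. For the operations use
$$w=u+v,\quad w=uv,\quad w=e^u,\quad uw=1,\quad w^2=u,$$
where $u,v$ are earlier unknowns. Each equation has nonzero derivative with
respect to its own unknown. By the chain rule, the Jacobian of the enlarged
system is, up to sign, the product of these derivatives and
$\det(\partial E/\partial z)$. For b), juxtapose the two systems and add an
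unknown for the sum, respectively add an unknown for $i$ and substitute. The
Jacobian matrices are block triangular. \eop

\subsection{A fixed point lemma}

\begin{lemma}\label{fix}
Let $U\subset\C$ be open and let $T:U\times B(a,r)\to B(a,r/10)$ be
holomorphic. Then $T(s,\cdot)$ has exactly one fixed point for each $s\in U$.
At this point $I-\partial T/\partial z$ is invertible, and the fixed point
depends holomorphically on $s$.
\end{lemma}

\pf
By Cauchy's estimate, $\|\partial T/\partial z\|\le1/9$ on the closure of
$B(a,r/10)$. Apply the contraction principle and the implicit function
theorem. \eop

\subsection{The equation $\ee(w)=1+\ee(f)$}

There is an absolute constant $c_0>0$ such that, for $0<\eta\le1/2$,
\begin{equation}\label{low}
\operatorname{dist}(z,\Z+\tfrac12)\ge\eta
\quad\Longrightarrow\quad
|1+\ee(z)|\ge c_0\,\eta\max(1,|\ee(z)|).
\end{equation}
Indeed, the statement is invariant under $z\mapsto-z$, it is clear for
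$\im z\ge1$, and on the strip $0\le\im z\le1$ the function $1+\ee(z)$ is
periodic with simple zeros exactly at $\Z+\frac12$.

\begin{lemma}\label{wind}
Let $J$ be an oriented compact interval, divided by two points $\alpha,\beta$
into consecutive closed intervals $J_1,J_2,J_3$. Let $f:J\to\C$ be continuous
with $\operatorname{dist}(f,\Z+\frac12)\ge\eta$, where $0<\eta\le1/2$. Suppose
that $\im f\ge0$ on $J_1\cup J_3$ and $\im f\le0$ on $J_2$. Let $w$ be the
continuous solution of $\ee(w)=1+\ee(f)$ which equals $L(\ee(f))$ on $J_1$.
Then
$$w=f^*+O(\log(1/\eta)),\qquad
f^*=\begin{cases}0&\text{on }J_1,\\ f-f(\alpha)&\text{on }J_2,\\
f(\beta)-f(\alpha)&\text{on }J_3.\end{cases}$$
On $J_3$ we have $w=k+L(\ee(f))$ with an integer
$k=f(\beta)-f(\alpha)+O(\log(1/\eta))$.
\end{lemma}

\pf
On $J_1\cup J_3$ the function $1+\ee(f)$ takes values in the right half plane
and has modulus between $c_0\eta$ and $2$. So $L(\ee(f))$ is continuous and is
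$O(\log(1/\eta))$ there. The same holds for $L(\ee(-f))$ on $J_2$. Since
$1+\ee(f)=\ee(f)(1+\ee(-f))$, there are integers $k',k$ with
$$w=k'+f+L(\ee(-f))\ \text{ on }J_2,\qquad w=k+L(\ee(f))\ \text{ on }J_3.$$
Continuity at $\alpha$ gives $k'=-f(\alpha)+O(\log(1/\eta))$, and continuity
at $\beta$ gives the formula for $k$. \eop

\section{Proof of Theorem \ref{main} and some applications}

\subsection{The system of equations}

Put
$$c=\frac{15}4,\qquad M(\zeta)=\frac{1+i}2-\frac1{\zeta-i},\qquad
g(m)=\frac{m^2(m-1)}{50}.$$
We have
$$M(1)=0,\quad M(-1)=1,\quad M(i)=\infty,\quad M(0)=\frac{1-i}2,\quad
M'(-1)=\frac1{2i}.$$
So $M$ maps the unit disc onto the lower half plane. It maps the real axis
into the circle with diameter $[0,1]$, and $[-1,1]$ onto the lower half of
this circle.

For $s\in\C$ and $X=(P,Q)\in\C^2$ with $\re Q>0$ define, using the principal
square root,
$$t(s,X)=\frac{sQ-iP}{\sqrt Q},\qquad \zeta(s,X)=100\,(t(s,X)-1),\qquad
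m(s,X)=M(\zeta(s,X)),$$
and, where $\zeta\ne i$,
$$\Phi(s,X)=c\,(m-1)\,X+c\,g(m)\,(\sqrt Q,0)\ \in\C^2,\qquad m=m(s,X).$$
Our system has two unknown pairs $X,Y\in\C^2$ and is symmetric in them:
\begin{equation}\label{sys}
\ee(X)=1+\ee(\Phi(s,Y)),\qquad \ee(Y)=1+\ee(\Phi(s,X)).
\end{equation}

Let $R\ge100$. We call $X=(P,Q)$ {\it $R$-quiet at $s$} if
\begin{equation}\label{quiet}
\re Q\ge\frac R5,\quad \im Q\le\frac R{100},\quad |Q|\le5R,\quad
|P-Q|\le\frac R{100},\quad |t(s,X)-1|\ge\frac1{20}.
\end{equation}
Note that $\im Q$ is allowed to be large and negative. The next lemma says
that a quiet pair holds the other pair close to a lattice point.

\begin{lemma}\label{small}
If $X$ is $R$-quiet at $s$, then both components of $\Phi(s,X)$ have imaginary
part at least $R/10$. In particular
$\|L(\ee(\Phi(s,X)))\|\le e^{-R/2}$.
\end{lemma}

\pf
Since $|\zeta|\ge5$, we have $|m-\frac{1+i}2|\le\frac14$. Hence $|m|<1$,
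$|m-1|<1$, and
$$\im(m-1)\ge\tfrac14,\qquad -\tfrac34\le\re(m-1)<0.$$
It follows that
$$\im\big((m-1)Q\big)=\re Q\,\im(m-1)+\im Q\,\re(m-1)
\ge\frac R{20}-\frac{3R}{400}=0.0425\,R.$$
The two components of $\Phi/c$ differ by at most
$R/100+\sqrt{5R}/50\le0.0145\,R$. As $0.028\,c>1/10$, the lemma follows. \eop

\begin{lemma}\label{rest}
Let $a,b\in\Z^2$ and let $U\subset\C$ be open. Suppose that every point of
$B(a,\frac14)\cup B(b,\frac14)$ is $R$-quiet at every $s\in U$. Then for
$s\in U$ the system {\rm(\ref{sys})} has exactly one solution in
$B(a,\frac14)\times B(b,\frac14)$. It is holomorphic in $s$, and the Jacobian
of {\rm(\ref{sys})} with respect to $(X,Y)$ does not vanish at it.
\end{lemma}

\pf
On this polydisc (\ref{sys}) is equivalent to
$$X=a+L(\ee(\Phi(s,Y))),\qquad Y=b+L(\ee(\Phi(s,X))).$$
Near a solution the two sets of equations differ by nonvanishing factors.
Apply Lemmas~\ref{small} and~\ref{fix}. \eop

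We call this the {\it rest solution at} $(a,b)$.

\subsection{Reduction of the proof}

From now on $\varepsilon>0$ is a sufficiently small absolute constant, and $N$
is an integer which is sufficiently large in terms of $\varepsilon$. In
particular we assume
\begin{equation}\label{large}
\log R\le\varepsilon^2\sqrt R\qquad\text{for all }R\ge N^2.
\end{equation}
Put
$$a_0=(N^2,N^2),\quad a_1=(4N^2,4N^2),\quad \sigma_1=\frac3{4N},\quad
s_0=i+\sigma_1,$$
and let $D$ be the disc of center $s_0$ and radius $1/(100N)$. For $s\in D$
the numbers $t(s,a_0)=N(s-i)$ and $t(s,a_1)=2N(s-i)$ are within $1/50$ of
$3/4$ and $3/2$ respectively. Since
\begin{equation}\label{dt}
\frac{\partial t}{\partial P}=-\frac i{\sqrt Q},\qquad
\frac{\partial t}{\partial Q}=\frac s{\sqrt Q}-\frac t{2Q},\qquad
\frac{\partial t}{\partial s}=\sqrt Q,
\end{equation}
Lemma~\ref{rest} applies on $D$ with $R=4N^2$. Let $(X,Y)$ be the rest
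solution at $(a_0,a_1)$, and let $\varphi$ be the second coordinate of $X$.
By Lemma~\ref{elem}, all germs of $\varphi$ are exponentially algebraic.

Call a line {\it admissible} if it has the form
$$s(\sigma)=\sigma+i(y+\kappa\sigma),\quad \sigma\in\mathbb R,\qquad
|y-1|\le\frac{\varepsilon}{2N},\quad|\kappa|\le\varepsilon^2,$$
with $y,\kappa$ real. Such a line has $s(\sigma_1)\in D$. The theorem reduces
to the following statement.

\medskip\noindent
{\bf Claim}: {\it There is a countable union $\Omega$ of open discs in
$\{\re s<0.6/N\}$, the sum of whose radii is $O(N^{-4})$, with the following
property. If an admissible line misses $\Omega$, then $\varphi$ continues
along it from $s(\sigma_1)$ to $s(\sigma)$ for every $\sigma\in(0,\sigma_1)$,
and $|\varphi(s(\sigma))|\asymp\sigma^{-2}$.}

\medskip
Indeed, for fixed $\kappa$ the values of $y$ for which the line meets $\Omega$
form a set of measure $O(N^{-4})$, whereas $y$ ranges over an interval of
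length $\varepsilon/N$. So we may take for $\mathcal L$ the admissible lines
which miss $\Omega$. It remains to prove the Claim.

\subsection{The exceptional discs}

Let $a=(P,Q)\in\Z^2$ satisfy
\begin{equation}\label{pairs}
Q\ge4N^2,\qquad |P-Q|\le Q/100.
\end{equation}
Each component $f$ of $\Phi(s,a)$ is a real polynomial in $m=m(s,a)$. On the
disc $|m|\le2$ it satisfies $f=O(Q)$ and $\re(df/dm)\ge Q$. Hence, on this
disc,
\begin{equation}\label{mono}
|f(m)-f(m')|\ge Q|m-m'|,\qquad |\im f(m)|\ge Q|\im m|,
\end{equation}
and $\im f(m)$ has the same sign as $\im m$.

Let $\Omega_a$ be the set of $s$ such that $|m(s,a)|\le2$ and some component
of $\Phi(s,a)$ is at distance less than $Q^{-4}$ from $\Z+\frac12$. By
(\ref{mono}) the corresponding values of $m$ lie in $O(Q)$ sets of diameter at
most $2Q^{-5}$, all within the strip $|\im m|\le1/4$. On this strip the
inverse
$$\zeta=i+\Big(\frac{1+i}2-m\Big)^{-1}$$
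of $M$ has modulus at most $5$ and derivative of modulus at most $16$. Also
$$s=\frac{iP}Q+\frac{1+\zeta/100}{\sqrt Q}.$$
So $\Omega_a$ is covered by $O(Q)$ open discs of radius $Q^{-5}$, contained in
$\{\re s<0.6/N\}$.

Let $\Omega$ be the union of these discs over all $a$ satisfying
(\ref{pairs}). There are $O(Q)$ values of $P$ for each $Q$, so the sum of the
radii is $O(\sum_{Q\ge4N^2}Q^{-3})=O(N^{-4})$.

\subsection{The sequence of lattice points}

Fix an admissible line which misses $\Omega$. We construct lattice points
$a_k=(P_k,Q_k)$, starting with $a_0,a_1$. Put
$$d_k=\frac{yQ_k-P_k}{\sqrt{Q_k}},\qquad \sigma_k=\frac3{2\sqrt{Q_k}},$$
so that
\begin{equation}\label{tline}
t(s(\sigma),a_k)=\sigma\sqrt{Q_k}\,(1+i\kappa)+id_k.
\end{equation}
The induction hypothesis is
$$(\mathrm A_j)\qquad Q_j\ge4N^2,\qquad
\Big|\frac{Q_{j-1}}{Q_j}-\frac14\Big|\le\sqrt\varepsilon,\qquad
|d_{j-1}|\le\varepsilon,\qquad|d_j|\le\varepsilon.$$
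It holds for $j=1$.

Assume $(\mathrm A_j)$. For $k=j-1,j$ we have
$|P_k-Q_k|\le|y-1|Q_k+\varepsilon\sqrt{Q_k}=O(\varepsilon Q_j)$. In particular
$a_j$ satisfies (\ref{pairs}). By (\ref{tline}),
$$t(s(\sigma_j),a_{j-1})=\tfrac34+O(\sqrt\varepsilon),\qquad
t(s(\sigma_j),a_j)=\tfrac32+O(\varepsilon).$$
Together with (\ref{dt}), this shows that Lemma~\ref{rest} applies near
$s(\sigma_j)$ with $R=Q_j$. Let $Z_j$ be the germ at $s(\sigma_j)$ of the rest
solution at $(a_{j-1},a_j)$. For $j=1$ it is the solution which defines
$\varphi$.

\begin{prop}\label{step}
Assume $(\mathrm A_j)$. Then there is $a_{j+1}\in\Z^2$ such that
$(\mathrm A_{j+1})$ holds and $Q_{j+1}\ge3Q_j$. The germ $Z_j$ continues along
the line to $s(\sigma_{j+1})$, where it becomes $Z_{j+1}$ with its two pairs
interchanged. On the way, the second coordinates of both pairs have modulus
between $Q_j/5$ and $5Q_j$.
\end{prop}

In this subsection we construct $a_{j+1}$ by holding one pair exactly at
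$a_j$. The next subsection gives the true solution. Write
$$R=Q_j,\qquad q=\sqrt R,\qquad \tau=q\sigma,$$
and let $\sigma$ decrease through the interval $J$ given by
$3/2\ge\tau\ge2/3$. By (\ref{tline}) the point
$$\zeta=\zeta(s(\sigma),a_j)=100(\tau-1)+100i(d_j+\kappa\tau)$$
runs along a segment within $O(\varepsilon)$ of the real axis. In particular
$m=M(\zeta)$ satisfies $|m|\le2$. The segment enters and leaves the unit disc
at points
$$\zeta_+=1+O(\varepsilon),\qquad \zeta_-=-1+100\,i\,d_j+O(\varepsilon^2).$$
These divide $J$ into consecutive intervals $J_1,J_2,J_3$. The numbers
$\mu_0=M(\zeta_+)$ and $\mu_1=M(\zeta_-)$ are real. Since $M'(-1)=1/(2i)$,
$g'(0)=0$ and $g'(1)=1/50$, they satisfy
\begin{equation}\label{mu}
\mu_0=O(\varepsilon),\qquad \mu_1=1+50\,d_j+O(\varepsilon^2),\qquad
g(\mu_1)-g(\mu_0)=d_j+O(\varepsilon^2).
\end{equation}

Both components of $\Phi(s(\sigma),a_j)$ have imaginary parts of the same sign
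as $\im m$. As the line misses $\Omega$, they satisfy the hypotheses of
Lemma~\ref{wind} with $\eta=R^{-4}$. Adding $a_{j-1}$ to the solution given
there, we get a continuous map $W_0:J\to\C^2$ with
$$\ee(W_0(\sigma))=1+\ee(\Phi(s(\sigma),a_j))$$
and
\begin{equation}\label{W0}
W_0=a_{j-1}+c\,(m^*-\mu_0)\,a_j+c\,\big(g(m^*)-g(\mu_0)\big)(q,0)+O(\log R).
\end{equation}
Here $m^*$ equals $\mu_0$ on $J_1$, $m$ on $J_2$ and $\mu_1$ on $J_3$.
Moreover
\begin{equation}\label{ends}
W_0-L\big(\ee(\Phi(s(\sigma),a_j))\big)=
\begin{cases}a_{j-1}&\text{on }J_1,\\ a_{j+1}&\text{on }J_3,\end{cases}
\end{equation}
where the lattice point $a_{j+1}$ so defined satisfies
\begin{align*}
Q_{j+1}&=Q_{j-1}+c\,(\mu_1-\mu_0)\,Q_j+O(\log R),\\
P_{j+1}&=P_{j-1}+c\,(\mu_1-\mu_0)\,P_j
+c\,q\,\big(g(\mu_1)-g(\mu_0)\big)+O(\log R).
\end{align*}

We check $(\mathrm A_{j+1})$. Since $\frac14+c=4$, the first equation gives
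$|Q_{j+1}/R-4|\le2\sqrt\varepsilon$. Hence $Q_{j+1}\ge3R$ and
$|Q_j/Q_{j+1}-\frac14|\le\sqrt\varepsilon$. Next, by (\ref{mu}) and
(\ref{large}),
\begin{align*}
yQ_{j+1}-P_{j+1}
&=d_{j-1}\sqrt{Q_{j-1}}
+c\,q\,\Big(d_j(\mu_1-\mu_0)-g(\mu_1)+g(\mu_0)\Big)+O(\log R)\\
&=d_{j-1}\sqrt{Q_{j-1}}+O(\varepsilon^2q).
\end{align*}
The term linear in $d_j$ has cancelled; this is the purpose of $g$. Dividing
by $\sqrt{Q_{j+1}}$, we get
$$|d_{j+1}|\le\varepsilon/3+O(\varepsilon^2)\le\varepsilon.$$
This proves $(\mathrm A_{j+1})$. Finally
$q\sigma_{j+1}=\frac34+O(\sqrt\varepsilon)$, so $\sigma_{j+1}\in J_3$.

\subsection{End of the proof of Theorem \ref{main}}

We keep the notation of the last subsection. The moving pair must not disturb
the resting one, and this is ensured by the next lemma.

\begin{lemma}\label{moving}
Let $\sigma\in J$, $|s-s(\sigma)|<R^{-7}$ and $\|W-W_0(\sigma)\|\le1$. Then
$W$ is $R$-quiet at $s$.
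\end{lemma}

\pf
Put $h=0$ on $J_1$, $h=M(\re\zeta)$ on $J_2$ and $h=1$ on $J_3$. Then $h$ lies
on the lower half of the circle with diameter $[0,1]$, and
$$m^*-\mu_0=h+O(\varepsilon),\qquad g(m^*)-g(\mu_0)=g(h)+O(\varepsilon).$$
The point $u=\frac14+ch$ lies on the lower half of the circle with diameter
$[\frac14,4]$. Write $W=(P,Q)$. By (\ref{W0}),
\begin{equation}\label{u}
Q/R=u+O(\sqrt\varepsilon).
\end{equation}
This gives the first three inequalities of (\ref{quiet}).

The linear form $\Lambda(P,Q)=(sQ-iP)/q$ has norm $O(1/q)$. By (\ref{tline}),
$$\Lambda(a_j)=\tau+O(\varepsilon),\qquad
\Lambda(a_{j-1})=\tau/4+O(\sqrt\varepsilon),\qquad \Lambda(q,0)=-i.$$
Applying $\Lambda$ to (\ref{W0}) and using (\ref{large}), we obtain
\begin{equation}\label{v}
\Lambda(W)=\tau u-i\,c\,g(h)+O(\sqrt\varepsilon).
\end{equation}
In particular $sQ-iP=O(q)$. Since $s=i+O(1/N)$, we get $P-Q=O(R/N)$, which
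gives the fourth inequality.

By (\ref{u}) and (\ref{v}),
$$t(s,W)=t_0+O(\sqrt\varepsilon),\qquad
t_0=\tau\sqrt u-\frac{i\,c\,g(h)}{\sqrt u}.$$
On $J_1$ we have $t_0=\tau/2\le3/4$, and on $J_3$ we have
$t_0=2\tau\ge4/3$. On $J_2$ we have $|\tau-1|\le1/100$ and $|g(h)|\le1/50$.
Also $\frac12\le|\sqrt u|\le2$ and $|u-1|\ge\frac34$, so that
$|\sqrt u-1|\ge\frac14$. Hence on $J_2$
$$|t_0-1|\ge\frac14-\frac2{100}-\frac{15}4\cdot\frac2{50}=\frac8{100}.$$
For small $\varepsilon$ this gives the fifth inequality in all three cases.
\eop

\noindent{\bf Proof of Proposition \ref{step} }
Only the assertions on $Z_j$ remain. Let $U$ be the open $R^{-7}$-neighborhood
of the segment $s(J)$, and let $B=B(a_j,R^{-7})$. If
$|s-s(\sigma)|<R^{-7}$ and $V\in B$, then by (\ref{dt})
$$m(s,V)-m(s(\sigma),a_j)=O(qR^{-7}),\qquad
\Phi(s,V)-\Phi(s(\sigma),a_j)=O(R^{-5}).$$
By (\ref{low}) with $\eta=R^{-4}$ it follows that, componentwise,
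$$\frac{1+\ee(\Phi(s,V))}{1+\ee(\Phi(s(\sigma),a_j))}=1+O(1/R).$$
As $U\times B$ is convex, there is a holomorphic map $W:U\times B\to\C^2$ with
$$\ee(W(s,V))=1+\ee(\Phi(s,V)),\qquad W(s(\sigma),a_j)=W_0(\sigma).$$
It satisfies
\begin{equation}\label{close}
W(s,V)=W_0(\sigma)+O(1/R)\qquad\text{for }|s-s(\sigma)|<R^{-7},\ V\in B.
\end{equation}
By Lemma~\ref{moving}, $W(s,V)$ is $R$-quiet at $s$. So by Lemma~\ref{small}
the map
$$T(s,V)=a_j+L\big(\ee(\Phi(s,W(s,V)))\big)$$
is holomorphic on $U\times B$, and its values are within
$e^{-R/2}<R^{-7}/10$ of $a_j$. Let $V(s)$ be the fixed point given by
Lemma~\ref{fix}. Then
$$s\longmapsto\big(W(s,V(s)),\,V(s)\big)$$
is a holomorphic solution of (\ref{sys}) on $U$. Its second coordinates
satisfy the stated bounds, by (\ref{quiet}) and since $V(s)\in B$.

The point $a_j$ is $Q_j$-quiet at $s(\sigma_j)$ and $Q_{j+1}$-quiet at
$s(\sigma_{j+1})$. So by (\ref{ends}), (\ref{close}) and Lemma~\ref{small},
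our solution lies in $B(a_{j-1},\frac14)\times B(a_j,\frac14)$ near
$s(\sigma_j)$, and in $B(a_{j+1},\frac14)\times B(a_j,\frac14)$ near
$s(\sigma_{j+1})$. By the uniqueness in Lemma~\ref{rest} and the symmetry of
(\ref{sys}), its germs at these two points are $Z_j$ and $Z_{j+1}$, the latter
with its pairs interchanged. \eop

We can now prove the Claim. By induction, Proposition~\ref{step} applies for
all $j\ge1$. We have $\sigma_j\to0$ and $\sigma_{j+1}\asymp\sigma_j$. Hence
$Z_1$ continues along the line to every $s(\sigma)$ with $0<\sigma<\sigma_1$.
For $\sigma_{j+1}\le\sigma\le\sigma_j$ we get
$|\varphi(s(\sigma))|\asymp Q_j\asymp\sigma^{-2}$. This proves the Claim, and
with it Theorem~\ref{main}. \eop

\subsection{Some applications}

\begin{cor}\label{segments}
The set of $(a,b)\in D\times\C$ such that the germ of $\varphi$ at $a$ does
not continue along $[a,b]$ has positive Lebesgue measure in $\C^2$.
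\end{cor}

\pf
Take a line of $\mathcal L$, and on it $a=s(\sigma)$ with
$|\sigma-\sigma_1|<1/(200N)$ and $b=s(\sigma')$ with $-1<\sigma'<0$. Then
$a\in D$, and the continuation of $\varphi$ along $[a,b]$ is unbounded near
$s(0)$. The map $(y,\kappa,\sigma,\sigma')\mapsto(a,b)$ is a diffeomorphism
onto its image, so these pairs have positive measure. \eop

\begin{cor}
Statement {\rm(*)} is false. Hence Wilkie's property of continuation along
generic segments fails for the exponential function, and for every countable
family of entire functions containing it.
\end{cor}

\pf
For a countable set $E$, the pairs $(a,b)$ such that $[a,b]$ meets $E$ form a
null set. So Corollary~\ref{segments} contradicts (*).

Wilkie works with the holomorphic functions definable in the real field
expanded by the restrictions to compact boxes of the real and imaginary parts
of the given entire functions. The restriction of $\varphi$ to a small
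rational box is such a function, since a nonsingular solution of a system as
in section 1 is isolated by a rational box. The nongeneric points of $\C$
form a countable set, which we take as $E$. \eop

\section{Proof of Theorem \ref{star}}

\subsection{Rays in a sector}

A line through $s_0$ with slope $|\kappa|\le\varepsilon^2$ has
$y=1-\kappa\sigma_1$, so it is admissible. The discs of $\Omega$ are at
distance at least $0.15/N$ from $s_0$. Hence the directions in which they are
seen from $s_0$ have total measure $O(N^{-3})$.

Put $\psi(z)=\varphi(s_0+z)$. By the Claim there is an open interval $I$ of
directions, independent of $N$, such that for all $\theta\in I$ outside a set
of measure $O(N^{-3})$ the germ $\psi$ does not continue along
$[0,e^{i\theta}/N]$.

\subsection{End of the proof of Theorem \ref{star}}

The points of $\Q(i)$ are dense in the unit circle. Choose such points
$\omega_1,\dots,\omega_k$, independently of $N$, so that the rotations of $I$
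by the $\omega_l^{-1}$ cover the circle. Let $\rho_l(\theta)\in(0,\infty]$ be
the supremum of the $r$ such that $\psi(\omega_lz)$ continues along
$[0,re^{i\theta}]$. These functions are lower semicontinuous, hence
measurable. For $N$ large we have $\min_l\rho_l(\theta)<1$ outside a set of
measure less than $\delta/2$.

To prevent singularities from cancelling, we choose rational numbers
$\lambda_1,\dots,\lambda_k\ge1$ successively. For fixed $l'<l$, the sets
$$\{\theta:\ \rho_l(\theta)/\lambda_l=\rho_{l'}(\theta)/\lambda_{l'}<\infty\}$$
are disjoint for distinct values of $\lambda_l$. So we can choose $\lambda_l$
such that each of them has measure less than $\delta/(2k^2)$.

By Lemma~\ref{elem} the germ
$$\chi(z)=\sum_{l=1}^k\psi(\lambda_l\omega_lz)$$
is exponentially algebraic. For $\theta$ outside a set of measure less than
$\delta$, the number $r=\min_l\rho_l(\theta)/\lambda_l$ is less than $1$ and
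is attained for exactly one $l$. Then exactly one summand fails to continue
along $[0,re^{i\theta}]$, so $\chi$ does not continue along it either. \eop

\end{document}
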